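# Completeness for proofs with fixed points and quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basaldella and Terui showed that, in ludics with contraction and universal nondeterminism, a proof attempt either proves a given formula or is defeated by a model of its negation. Their formulas are finite combinations of constants. Keeping their designs and their orthogonality, we extend the theorem to formulas with propositional variables, universal second-order quantifiers and arbitrarily nested least and greatest fixed points. Termination of interaction turns out to characterize exactly the thread condition of non-wellfounded proof theory. For regular proofs we obtain decidability and regular countermodels. Existential quantifiers cannot be added effectively: for one fixed formula with a single such quantifier, the finite proofs in its interpretation are not recursively enumerable.

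## Introduction

The completeness theorem of Basaldella and Terui [BT10a] gives an interactive form to the opposition between proofs and countermodels. For every logical behaviour $\mathbf A$ and every proof attempt $P$,

> *either $P\vdash\mathbf A$ is derivable, or some model $M\in\mathbf A^\perp$ defeats $P$.*

Both $P$ and $M$ are designs, the untyped terms of Girard's ludics [Gir01]. Defeat means that their interaction fails to converge. The model is read off an open branch of the proof search, and its membership in $\mathbf A^\perp$ is checked by induction on $\mathbf A$. The theorem covers the constant-only propositional fragment of polarized linear logic. Propositional variables, second-order quantifiers and an interactive account of incompleteness are proposed there as future work.

Later work treats recursive formulas in two ways. In [BT10b], completeness is obtained for formulas of infinite depth after replacing termination by safety. Recursive equations then have unique solutions, so induction and coinduction are not distinguished. Baelde, Doumane and Saurin [BDS15] keep termination and both kinds of fixed point. They work without contraction, and their completeness theorem concerns essentially finite designs, which perform a finite computation followed by a copycat.

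We keep the orthogonality of [BT10a], allow infinite and nonlinear proof attempts, and obtain the following.

**Fixed points:** The dichotomy holds for arbitrarily nested least and greatest solutions of countable systems of monotone equations. Derivations may be infinite, provided each infinite branch carries a progressing thread (Theorem 3.5). The semantics mentions neither threads nor winning conditions.

**Variables and quantifiers:** The same theorem allows propositional variables and universal quantifiers over all negative behaviours, freely interleaved with fixed points. Here we assume an infinite signature, and that each sum in the proof attempt is partial or is a copycat.

**Small models:** Countermodels are linear and countable. They can be taken regular for regular proofs and finite formulas, and validity is then decidable. Without fixed points they are finite, even against infinite nonlinear proof attempts (Corollaries 3.8 and 3.10).

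**Incompleteness:** For the formula $\exists X.\,X\otimes(X\to X)$, no recursively enumerable calculus is sound and complete, even for finite proofs (Theorem 3.11).

The countermodel is essentially that of [BT10a], and soundness uses the familiar descent on ordinal approximants [SE89, NW96]. Induction on formulas is no longer available to show that the countermodel lies in $\mathbf A^\perp$. We replace it by a second descent, carried out in the dual formula: if membership failed, the open branch would contain a progressing thread.

Section 1 recalls designs. Section 2 interprets formulas and proves the descent lemma. Section 3 contains the proof system and the main results, and Section 4 compares them with earlier work.

## 1. Designs

The definitions in 1.1, 1.2, 2.1 and 2.2 come from [BT10a], which builds on [Ter11].

### 1.1. Syntax

Fix a signature, that is, a set $A$ of names with finite arities. Positive designs, predesigns and negative designs are generated coinductively by
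$$P::=\Omega\ \Big|\ \bigwedge\{S_i:i\in I\},\qquad S::=N_0|\bar a\langle N_1,\dots,N_n\rangle,\qquad N::=x\ \Big|\ \sum a(\vec x).P_a .$$
A sum has one component for each $a\in A$, and arities are respected. Designs are identified up to renaming of bound variables and, hereditarily, repetition of conjuncts. So that designs form a set, we bound the size of conjunctions by an arbitrary fixed infinite cardinal.

The empty conjunction is written $\maltese$, and a unary conjunction is identified with its conjunct. Components omitted from a sum are $\Omega$. We put $\maltese^-=\sum a(\vec x).\maltese$ and $\Omega^-=\sum a(\vec x).\Omega$.

A *cut* is a predesign whose head $N_0$ is a sum. An *identity* is an occurrence of a variable as a negative design other than a head. A design is:

- *standard* if it differs from $\Omega$ and has no cuts and no identities;
- *linear* if in each of its predesigns $N_0,\dots,N_n$ have pairwise disjoint sets of free variables;
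- *deterministic* if each of its conjunctions has at most one conjunct.

A *proof* is a standard design whose conjunctions are all unary. A *model* is a linear standard design.

### 1.2. Normalization

We write $P\rightharpoonup P_b[\vec N/\vec x]$ when $(\sum a(\vec x).P_a)|\bar b\langle\vec N\rangle$ is a conjunct of $P$. The design $P$ *diverges* if some reduction sequence from it is infinite or ends in $\Omega$. Otherwise it *converges*. Thus a conjunction converges iff all its conjuncts do, and a cut converges iff its unique reduct does.

The normal form $[\![P]\!]$ is $\Omega$ if $P$ diverges. Otherwise it is the conjunction of all $x|\bar a\langle[\![\vec N]\!]\rangle$ such that $x|\bar a\langle\vec N\rangle$ is a conjunct of some $Q$ with $P\rightharpoonup^*Q$. Normalization fixes variables and acts componentwise on sums.

**Theorem 1.1 (Associativity [BT10a, §1.3]).** *For every design $D$ and negative designs $N_1,\dots,N_n$,*
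$$[\![\,D[\vec N/\vec x]\,]\!]=[\![\ [\![D]\!]\,[\,[\![\vec N]\!]/\vec x\,]\ ]\!].$$

### 1.3. Faxes

The *fax*, or copycat, on $x$ is the standard design
$$\eta(x)=\sum a(y_1,\dots,y_n).\,x|\bar a\langle\eta(y_1),\dots,\eta(y_n)\rangle .$$
Put $\eta(N)=\eta(x)[N/x]$. Let $D^\eta$ result from $D$ by replacing each identity by its fax, and let $D^\natural=[\![D^\eta]\!]$. This design has no cuts and no identities, so $D^{\natural\natural}=D^\natural$.

**Lemma 1.2.** *Let $R$ be positive with at most $x$ free, and let $K$ be closed and negative. Convergence of $R[K/x]$ is unaffected by replacing $R$ with $R^\natural$, or $K$ with $K^\natural$, or $K$ with $\eta(K)$.*

*Proof.* Write $D\lhd E$ if $E$ arises by enclosing each negative subdesign of $D$ in finitely many applications of $\eta$. Formally, $\lhd$ is defined coinductively by the following clauses, where $n\ge0$:

- $\Omega\lhd\Omega$;
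- two conjunctions are related if every conjunct of either is related to a conjunct of the other;
- two predesigns are related if they have the same name and related components;
- $x\lhd\eta^n(x)$;
- $\sum a(\vec x).P_a\lhd\eta^n(\sum a(\vec x).P'_a)$ if $P_a\lhd P'_a$ for all $a$.

This relation is reflexive. It is preserved by substituting related designs for a variable, since the exponents add.

Observe that $\eta(N)|\bar b\langle\vec K\rangle$ has the unique reduct $N|\bar b\langle\eta(\vec K)\rangle$. Consider two related cuts
$$\big(\textstyle\sum a(\vec x).P_a\big)|\bar b\langle\vec K\rangle\ \lhd\ \eta^n\big(\sum a(\vec x).P'_a\big)|\bar b\langle\vec K'\rangle .$$
The first reduces to $P_b[\vec K/\vec x]$. The second reduces, in $n+1$ forced steps, to the related design $P'_b[\eta^n(\vec K')/\vec x]$. Hence infinite reductions and reductions to $\Omega$ transfer in both directions between related closed positive designs.

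Now $R[K/x]\lhd R[\eta(K)/x]$ gives the last claim. From $R[K/x]\lhd R^\eta[K^\eta/x]$ and associativity, $R[K/x]$ converges iff $R^\natural[K^\natural/x]$ does. The other two claims follow because $\natural$ is idempotent. ∎

## 2. Behaviours

### 2.1. Orthogonality

Fix a variable $x_0$. A standard design is *atomic* if it is negative and closed, or positive with at most $x_0$ free. Atomic designs $P$ and $N$ are *orthogonal* if $P[N/x_0]$ converges. A *behaviour* is a set $\mathbf X$ of atomic designs of one polarity with $\mathbf X=\mathbf X^{\perp\perp}$.

The behaviours of each polarity form a complete lattice whose meets are intersections. Orthogonality is an order-reversing bijection between the two lattices. The greatest negative behaviour $\top^-$ consists of all atomic negative designs. The least one is $\mathbf 0^-=\{\maltese^-\}^{\perp\perp}$, and its orthogonal consists of all atomic positive designs.

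It is convenient to extend membership to arbitrary closed negative designs, and to arbitrary positive designs with at most $x_0$ free. For these, $D\in\mathbf X$ will mean $D^\natural\in\mathbf X$. By Lemma 1.2, this holds iff $D$ converges against every member of $\mathbf X^\perp$. If $D^\natural=\Omega$, both conditions fail, since $\maltese^-\in\mathbf X^\perp$.

### 2.2. Logical connectives

An $n$-ary *connective* $\alpha$ is a finite set of names, each $a\in\alpha$ being equipped with a list of distinct indices from $\{1,\dots,n\}$ whose length is the arity of $a$. Given arguments $F_1,\dots,F_n$, we write $F_{a,k}$ for the argument selected by the $k$th index of $a$. On behaviours,
$$\bar\alpha\langle\vec{\mathbf N}\rangle=\{x_0|\bar a\langle\vec K\rangle: a\in\alpha,\ K_k\in\mathbf N_{a,k}\text{ atomic}\}^{\perp\perp},\qquad \alpha(\vec{\mathbf P})=\bar\alpha\langle\vec{\mathbf P}^\perp\rangle^\perp .$$
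Both operations are monotone.

**Lemma 2.1.** *Let $L$ and the $K_k$ range over closed negative designs.*

1. *If $a\in\alpha$ and $K_k\in\mathbf N_{a,k}$ for all $k$, then $x_0|\bar a\langle\vec K\rangle\in\bar\alpha\langle\vec{\mathbf N}\rangle$.*
2. *$L\in\alpha(\vec{\mathbf P})$ iff $L|\bar a\langle\vec K\rangle$ converges for all $a\in\alpha$ and all $K_k\in\mathbf P_{a,k}^\perp$.*

*Proof.* For atomic designs, use the definitions and $\mathbf S^{\perp\perp\perp}=\mathbf S^\perp$. In general, replace $L$ and the $K_k$ one at a time by $L^\natural$ and $K_k^\natural$, using Lemma 1.2. ∎

In examples we use a nullary name $*$, a unary name $\uparrow$ and a binary name $\wp$, and write $\downarrow$ for $\bar\uparrow$. The positive connectives determined by these single names are written $\mathbf 1$, $\downarrow$ and $\otimes$.

### 2.3. Quantifiers and fixed points

We use propositional variables $X,Y,\dots$, which are negative, and recursion variables $Z$, each with a polarity. Positive and negative expressions are defined inductively by
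$$\begin{aligned}
\mathsf P&::=X^\perp\mid Z\mid\bar\alpha\langle\mathsf N_1,\dots,\mathsf N_n\rangle\mid\forall X.\mathsf P\mid\exists X.\mathsf P\mid\mu_j\vec Z.\vec{\mathsf G}\mid\nu_j\vec Z.\vec{\mathsf G},\\
\mathsf N&::=X\mid Z\mid\alpha(\mathsf P_1,\dots,\mathsf P_n)\mid\forall X.\mathsf N\mid\exists X.\mathsf N\mid\mu_j\vec Z.\vec{\mathsf G}\mid\nu_j\vec Z.\vec{\mathsf G}.
\end{aligned}$$
We call $X$ and $X^\perp$ *literals*, and the last two forms *binders*. A binder denotes the $j$th component of the least or greatest solution of a finite or countable system $(Z_i=\mathsf G_i)_i$. Here $Z_i$ and $\mathsf G_i$ have the same polarity, and the binder has that of $Z_j$. For one equation we write $\mu Z.\mathsf G$ or $\nu Z.\mathsf G$. Infinite systems can express any tree of connectives of infinite depth. No variable is bound twice, or is both bound and free.

A *node* is an occurrence of a subexpression. We picture the syntax tree with its root on top, and draw edges:

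- from a connective to each of its arguments;
- from a quantifier to its body;
- from a binder $\mu_j\vec Z.\vec{\mathsf G}$ or $\nu_j\vec Z.\vec{\mathsf G}$ to $\mathsf G_j$;
- from each occurrence of $Z_i$ bound by a binder $B$ to the corresponding $\mathsf G_i$.

An edge of the last kind is a *return to $B$*.

**Definition 2.2 (Formulas).** A *formula* is an expression without free recursion variables which is guarded, meaning that every infinite path passes through connectives infinitely often. It is *universal* if it contains no $\exists$, and *finite* if all its systems of equations are finite.

A binder $B$ *dominates* an infinite path if the path eventually stays strictly below $B$ and contains infinitely many returns to $B$.

**Lemma 2.3.** *Every infinite path is dominated by some binder.*

*Proof.* Suppose that each binder receives only finitely many returns, and that the path eventually stays in the subtree of a node $\mathsf F$. From some point on there is no return to $\mathsf F$ or to any of its finitely many ancestors. The path is then confined to the subtree of one immediate subexpression of $\mathsf F$. Starting at the root and repeating, we contradict the well-foundedness of the syntax tree.

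So some binder receives infinitely many returns. Choose such a $B$ of least depth. Eventually there are no returns to proper ancestors of $B$. After the next return to $B$, the path stays strictly below $B$. ∎

**Definition 2.4 (Interpretation).** Let $\rho$ assign to each variable a behaviour of its polarity. Put $\|X\|_\rho=\rho(X)$, $\|X^\perp\|_\rho=\rho(X)^\perp$ and $\|Z\|_\rho=\rho(Z)$. Interpret connectives as in 2.2, and let
$$\|\forall X.\mathsf F\|_\rho=\bigcap_{\mathbf X}\|\mathsf F\|_{\rho[X:=\mathbf X]},\qquad \|\exists X.\mathsf F\|_\rho=\Big(\bigcup_{\mathbf X}\|\mathsf F\|_{\rho[X:=\mathbf X]}\Big)^{\perp\perp},$$
where $\mathbf X$ ranges over all negative behaviours. A binder $B$ determines an operator
$$\Phi_B(\vec{\mathbf Z})=\big(\|\mathsf G_i\|_{\rho[\vec Z:=\vec{\mathbf Z}]}\big)_i$$
on a product of complete lattices. Its interpretation is the $j$th component of the least fixed point of $\Phi_B$ for $\mu_j$, and of the greatest for $\nu_j$.

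By induction, the interpretation is monotone in the recursion variables, so these fixed points exist. A *valuation* assigns behaviours to the propositional variables only. This suffices to interpret a formula.

The dual $\mathsf F^\perp$ exchanges $X$ with $X^\perp$, $\alpha$ with $\bar\alpha$, $\forall$ with $\exists$ and $\mu$ with $\nu$, and reverses the polarity of recursion variables. It has the same graph as $\mathsf F$. Orthogonality exchanges meets with joins and least with greatest fixed points. An induction, in which dual recursion variables receive orthogonal values, therefore gives $\|\mathsf F^\perp\|_\rho=\|\mathsf F\|_\rho^\perp$ for every formula.

### 2.4. Approximants

For a monotone operator $\Phi$, define $\Phi^\gamma=\bigcap_{\delta<\gamma}\Phi(\Phi^\delta)$, componentwise. Its greatest fixed point is $\bigcap_\gamma\Phi(\Phi^\gamma)$, where $\gamma$ ranges over all ordinals.

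Fix a formula. A *state* $(\mathsf F,\rho,\tau)$ consists of a node, a valuation, and a map $\tau$ from the $\nu$-binders to ordinals. We extend $\rho$ to recursion variables by induction on the depth of their binder $B$. They receive the least fixed point of $\Phi_B$ if $B$ is a $\mu$-binder, and $\Phi_B^{\tau(B)}$ if it is a $\nu$-binder. The resulting interpretation of $\mathsf F$ is the *value* $|\mathsf F|_{\rho,\tau}$ of the state. At the root it equals $\|\mathsf F\|_\rho$.

Note that $\Phi_B$ depends neither on $\tau(B')$ for $B'$ equal to or below $B$, nor on $\rho(X)$ for $X$ bound below $B$.

A *step* moves a state along an edge. It leaves $\rho$ and $\tau$ unchanged, with three exceptions:

- on leaving a quantifier on $X$, it may change $\rho(X)$;
- on leaving a $\nu$-binder $B$, it may change $\tau(B)$;
- on a return to a $\nu$-binder $B$, it must strictly decrease $\tau(B)$.

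**Lemma 2.5 (Descent).**

1. *Let $\mathsf F$ be neither a connective nor a literal. Let $D$ be an atomic design of its polarity with $D\notin|\mathsf F|_{\rho,\tau}$. Then some step leads to a state whose value does not contain $D$. If $\mathsf F=\exists X.\mathsf G$, the new value of $X$ can be prescribed arbitrarily.*
2. *The path of an infinite sequence of steps is not dominated by a $\nu$-binder.*

*Proof.* (1) The independence properties just noted give the following identities and inclusion.

- $|\forall X.\mathsf G|_{\rho,\tau}=\bigcap_{\mathbf X}|\mathsf G|_{\rho[X:=\mathbf X],\tau}$.
- $|\exists X.\mathsf G|_{\rho,\tau}\supseteq|\mathsf G|_{\rho[X:=\mathbf X],\tau}$ for every $\mathbf X$.
- For $B=\mu_j\vec Z.\vec{\mathsf G}$, we have $|B|_{\rho,\tau}=|\mathsf G_j|_{\rho,\tau}$ and $|Z_i|_{\rho,\tau}=|\mathsf G_i|_{\rho,\tau}$.
- For $B=\nu_j\vec Z.\vec{\mathsf G}$, we have $|B|_{\rho,\tau}=\bigcap_\gamma|\mathsf G_j|_{\rho,\tau[B:=\gamma]}$ and $|Z_i|_{\rho,\tau}=\bigcap_{\gamma<\tau(B)}|\mathsf G_i|_{\rho,\tau[B:=\gamma]}$.

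Each yields the required step. In the last case $\tau(B)>0$, because the empty intersection contains the atomic design $D$.

(2) Once the path stays strictly below a $\nu$-binder $B$, the ordinal $\tau(B)$ changes only at returns to $B$, where it decreases. There can be only finitely many of them. ∎

## 3. Proof system and completeness for proofs

### 3.1. Proof system

A positive context $\Gamma$ is a finite list of *declarations* $x_1:\mathsf P_1,\dots,x_n:\mathsf P_n$ with distinct variables. A negative context $\Gamma,\mathsf N$ has in addition a *goal* $\mathsf N$. A *sequent* $D\vdash\Lambda$ consists of a context $\Lambda$ and a standard design $D$ of the same polarity whose free variables are declared in $\Lambda$.

**Definition 3.1 (Semantic entailment).** We write $D\models\Lambda$ if the following holds for every valuation $v$ and every substitution $\theta$ with $\theta(x_i)\in\|\mathsf P_i\|_v^\perp$. In the positive case, $D[\theta]$ converges. In the negative case, $D[\theta]\in\|\mathsf N\|_v$.

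This is the entailment of [BT10a], required under all valuations. **Until 3.5, contexts consist of universal formulas.**

To keep track of where formulas come from, proof search operates on instances. An *instance* $\mathsf F[e]$ is a node $\mathsf F$ of a formula of the initial context, together with a renaming $e$ of that formula's propositional variables. Initially $e$ is the identity. Arguments of a connective inherit $e$. The instances $X[e]$ and $X^\perp[e]$ are read as $e(X)$ and $e(X)^\perp$.

The *opening* $\mathsf F[e]^\circ$ is obtained by following the unique outgoing edges until a connective or literal is reached. This terminates by guardedness. Whenever $\forall X$ is crossed, $e(X)$ is reset to a fresh *eigenvariable*, one not used before on the branch or in the initial context. In ordinary notation, opening unfolds the leading fixed points and instantiates the leading quantifiers by fresh variables.

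Suppressing renamings, the rules are
$$\frac{\{M_k\vdash\Gamma,\mathsf N_{a,k}^\circ\}_{1\le k\le m}}{z|\bar a\langle M_1,\dots,M_m\rangle\vdash\Gamma}\ (\bar\alpha,\bar a)\qquad\text{if } z:\bar\alpha\langle\vec{\mathsf N}\rangle\in\Gamma\text{ and }a\in\alpha,$$

$$\frac{\{P_a\vdash\Gamma,\,y_1:\mathsf P_{a,1}^\circ,\dots,y_m:\mathsf P_{a,m}^\circ\}_{a\in\alpha}}{\sum a(\vec y).P_a\vdash\Gamma,\alpha(\vec{\mathsf P})}\ (\alpha)\qquad\text{with }\vec y\text{ fresh},$$

$$\frac{}{\eta(x)\vdash\Gamma,X}\ (\mathrm{id})\quad\text{if }x:X^\perp\in\Gamma,\qquad\qquad\frac{\{S_i\vdash\Gamma\}_{i\in I}}{\bigwedge\{S_i:i\in I\}\vdash\Gamma}\ (\wedge).$$
The rule $(\wedge)$ applies only to non-unary conjunctions. It is never used for proofs, and is included to cover the other standard designs as well.

At most one rule applies to each sequent. Opening the formulas of $\Lambda$ and applying the rules upwards therefore produces a *search tree* for $D\vdash\Lambda$, unique up to the choice of fresh variables.

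Fix a branch. Its *items* are its declarations and goals, each counted once, at the place where it is introduced. If the branch takes the $k$th premise of $(\bar\alpha,\bar a)$, the new goal is an *$(a,k)$-child* of the declaration of $z$. The declarations introduced by $(\alpha)$ are the *children* of the goal of its conclusion. Because of contraction, a declaration can have infinitely many children.

A *thread* is an infinite sequence of items, starting in the root sequent, in which each item is followed by one of its children. The successive openings and choices of arguments form an infinite path in a formula of $\Lambda$. The thread is *progressing* if a $\nu$-binder dominates this path.

**Definition 3.2 (Derivability).** A branch is *open* if it ends in a sequent to which no rule applies, or if it is infinite and has no progressing thread. A sequent is *derivable* if its search tree has no open branch.

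Without fixed points there are no threads, so by König's lemma the derivation of a proof is finite. For formulas built from connectives alone, we thus recover exactly the system of [BT10a].

**Example 3.3.** Let $\iota$ be the unary connective with names $*$ and $\uparrow$. The formula $\nu Z.{\downarrow}\iota(Z)$ is dual to a type of natural numbers. In the context $w:\mathbf 1,\ x:\nu Z.{\downarrow}\iota(Z)$, consider
$$U(x)=x|{\downarrow}\langle *.\,w|\bar *+{\uparrow}(y).U(y)\rangle,\qquad V(x)=x|{\downarrow}\langle *.\,w|\bar *+{\uparrow}(y).V(x)\rangle .$$
Both search trees are locally correct and have one infinite branch. For $U$, which passes to the predecessor, the branch has a progressing thread. For $V$, which asks about $x$ again, it has no thread. So the first sequent is derivable and the second is not. If $\nu$ is replaced by $\mu$, neither is derivable.

### 3.2. Soundness

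**Theorem 3.4 (Soundness).** *If $D\vdash\Lambda$ is derivable, then $D\models\Lambda$.*

*Proof.* Consider a sequent of instances, opened or not. Given a valuation $v$ and a map $\tau_o$ for each item $o=\mathsf F[e]$, the item has the state $(\mathsf F,v\circ e,\tau_o)$, whose value we denote by $|o|$. A *refutation* consists of such data and a substitution $\theta$ satisfying two conditions:

- $\theta(y)\in|y|^\perp$ for every declaration $y$;
- $P[\theta]$ diverges if the sequent is $P\vdash\Gamma$, and $N[\theta]\notin|g|$ if it is $N\vdash\Gamma,g$.

*Opening an item preserves refutability.* For a goal, apply Lemma 2.5(1) repeatedly to $N[\theta]^\natural$. When a step assigns $\mathbf X$ to a quantified variable, set $v(Y)=\mathbf X$ for the corresponding eigenvariable $Y$. As $Y$ is fresh, no other state is affected.

For a declaration $y$, first suppose the sequent is positive, with design $P$. Let $R$ result from $P$ by substituting $x_0$ for $y$ and $\theta(x)$ for every other $x$. It diverges against $\theta(y)$, so $R\notin|y|$. There are two cases.

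- If $R^\natural\ne\Omega$, then $R^\natural$ is atomic, and we apply Lemma 2.5(1) to it as above. Since $R$ lies outside the new value, it diverges against some member of the orthogonal of that value. Take this member as the new $\theta(y)$.
- If $R^\natural=\Omega$, then $R$ diverges against everything. Keep $v$ and $\tau_y$, and set $\theta(y)=\maltese^-$, which belongs to every negative behaviour. We call such a declaration *inert*.

If the sequent is negative, choose $Q\in|g|^\perp$ such that $Q[N[\theta]/x_0]$ diverges, and argue in the same way with $P=Q[N/x_0]$.

*Construction of a branch.* Suppose that $D\vdash\Lambda$ is derivable and $D\not\models\Lambda$. The initial sequent has a refutation, and so does its opening. We show that a refutation of a conclusion yields one of some premise.

- The conclusion of $(\mathrm{id})$ has no refutation. Indeed $\theta(x)\in v(X)$ implies $\eta(\theta(x))\in v(X)$ by Lemma 1.2.
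- For $(\wedge)$, choose a divergent conjunct.
- For $(\bar\alpha,\bar a)$, the design $\theta(z)|\bar a\langle\vec M[\theta]\rangle$ diverges although $\theta(z)\in|z|^\perp$. By Lemma 2.1(1), some $M_k[\theta]$ lies outside the value of $\mathsf N_{a,k}$, computed with the valuation and ordinals of $z$. Give the new goal that state and open it.
- For $(\alpha)$, Lemma 2.1(2) provides $a\in\alpha$ and designs $K_k$ such that $P_a[\theta,\vec K/\vec y]$ diverges. Here $K_k$ is orthogonal to the value of $\mathsf P_{a,k}$, computed with the valuation and ordinals of the goal. Extend $\theta$ accordingly and open the new declarations one at a time.

This produces an infinite branch. Once an item has been opened, its state and its image under $\theta$ never change. An inert declaration has no children on the branch, since $\maltese^-|\bar a\langle\vec K\rangle$ always converges. So it lies on no thread. Along every thread, therefore, consecutive states are connected by steps. By Lemma 2.5(2) no thread is progressing. The branch is open, a contradiction. ∎

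### 3.3. Completeness for proofs

Call a design *tame* if each sum occurring in it is a fax or has at least one component $\Omega$. Over an infinite signature, every design written with faxes and finite sums is tame, whatever its depth.

**Theorem 3.5 (Completeness for proofs).** *Let $D\vdash\Lambda$ be a sequent of universal formulas. If a literal occurs in $\Lambda$, assume that the signature is infinite and $D$ is tame. Then*
$$D\vdash\Lambda\text{ is derivable}\iff D\models\Lambda .$$
*If the sequent is not derivable, the failure of $D\models\Lambda$ is witnessed by models, under a valuation taking only the values $\mathbf 0^-$ and $\top^-$.*

In the absence of literals there is no hypothesis on the signature or on the standard design $D$. In particular, the theorem contains that of [BT10a, §3.3].

Suppose the sequent is not derivable, and fix an open branch. It has one of four forms:

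- (i) it ends in $\Omega\vdash\Gamma$;
- (ii) it ends in $z|\bar c\langle\vec M\rangle\vdash\Gamma$, where $z$ is declared with a literal or with a connective not containing $c$;
- (iii) it ends in $N\vdash\Gamma,Y$, and $(\mathrm{id})$ does not apply;
- (iv) it is infinite and has no progressing thread.

In case (iii), put $v(Y)=\mathbf 0^-$. Every other variable, and in the other cases every variable, receives the value $\top^-$. This includes the eigenvariables.

We associate a design $\mathcal M(o)$ with each item $o$. It is negative for a declaration and positive for a goal.

- For a declaration $y:\bar\alpha\langle\vec{\mathsf N}\rangle$, put
$$\mathcal M(y)=\sum_{a\in\alpha}a(\vec u).\bigwedge\{\mathcal M(g)[u_k/x_0]: g\text{ is an }(a,k)\text{-child of }y\text{ for some }k\}.$$
- For a declaration $y:X^\perp$, put $\mathcal M(y)=\maltese^-$ if $v(X)=\mathbf 0^-$, and $\mathcal M(y)=\Omega^-$ otherwise.
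- For a goal $g=\beta(\vec{\mathsf P})$, above which the branch takes the premise for $b(y_1,\dots,y_m)$, put
$$\mathcal M(g)=x_0|\bar b\langle\mathcal M(y_1),\dots,\mathcal M(y_m)\rangle .$$
- For the last goal in case (iii), put $\mathcal M(g)=x_0|\bar c\langle\maltese^-,\dots,\maltese^-\rangle$, with $c$ chosen as follows.

If $N$ has a component $\Omega$, let $c$ be its name. Otherwise tameness gives $N=\eta(x)$, and $x$ is not declared with $Y^\perp$. Then $\mathcal M(x)$ is either $\Omega^-$ or a sum over a finite connective. As the signature is infinite, we can choose $c$ so that the $c$-component of $\mathcal M(x)$ is $\Omega$.

These equations are guarded, so they define designs corecursively. Each $\mathcal M(o)$ is atomic. It is also linear, because all arguments of its predesigns are closed. Hence it is a model.

**Lemma 3.6.** *If $o$ is the item of the root sequent obtained from the formula $\mathsf F$ of $\Lambda$, then $\mathcal M(o)\in\|\mathsf F\|_v^\perp$.*

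*Proof.* We work with states of the dual formula, and write $\mathsf G^\perp$ for the node corresponding to $\mathsf G$. Say that an item $p=\mathsf G[e]$ *fails at $\tau$* if
$$\mathcal M(p)\notin|\mathsf G^\perp|_{v\circ e,\tau}.$$

We first observe:

$(*)$ If $p=\mathsf G[e]$ is the opening of $\mathsf H[e']$ and $\mathcal M(p)\notin|\mathsf H^\perp|_{v\circ e',\tau'}$, then steps along that opening lead from $(\mathsf H^\perp,v\circ e',\tau')$ to a state $(\mathsf G^\perp,v\circ e,\tau)$ such that $p$ fails at $\tau$.

Indeed, all quantifiers of the dual formula are existential. So when applying Lemma 2.5(1), we may give each quantified variable the value under $v$ of the eigenvariable chosen for it on the branch.

Now suppose that $p=\mathsf G[e]$ fails at $\tau$. We claim that some child of $p$ fails, at a state reached by steps from $(\mathsf G^\perp,v\circ e,\tau)$. All values below are taken with $v\circ e$ and $\tau$.

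The node $\mathsf G$ is not a literal. For a declaration $y:X^\perp$ we have $\mathcal M(y)\in v(X)$ by definition. For the last goal in case (iii), the dual value is $(\mathbf 0^-)^\perp$, which contains every atomic positive design.

Let $p$ be a declaration $y:\bar\alpha\langle\vec{\mathsf N}\rangle$. By Lemma 2.1(2), there are $a\in\alpha$ and $K_k\in|\mathsf N_{a,k}^\perp|^\perp$ such that $\mathcal M(y)|\bar a\langle\vec K\rangle$ diverges. Its reduct is the conjunction of the designs $\mathcal M(g)[K_k/x_0]$, over the $(a,k)$-children $g$ of $y$. One of these diverges. For that child $\mathcal M(g)\notin|\mathsf N_{a,k}^\perp|$, and $(*)$ applies.

Let $p$ be a goal $\beta(\vec{\mathsf P})$. Then $x_0|\bar b\langle\mathcal M(y_1),\dots,\mathcal M(y_m)\rangle$ lies outside $\bar\beta\langle|\mathsf P_1^\perp|,\dots,|\mathsf P_n^\perp|\rangle$, although $b\in\beta$. By Lemma 2.1(1), $\mathcal M(y_k)\notin|\mathsf P_{b,k}^\perp|$ for some $k$, and $(*)$ applies. This proves the claim.

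If the lemma were false, we would have $\mathcal M(o)\notin\|\mathsf F^\perp\|_v$, so $o$ would fail by $(*)$. Iterating the claim gives a thread whose path, read in $\mathsf F^\perp$, carries an infinite sequence of steps. By Lemmas 2.3 and 2.5(2), this path is dominated by a $\mu$-binder of $\mathsf F^\perp$. That is a $\nu$-binder of $\mathsf F$, so the thread is progressing. This is impossible on an open branch. ∎

The next lemma follows the Böhm-out argument of [BT10a]. Put $\theta(y)=\mathcal M(y)$ for every declaration on the branch. Associate with a positive sequent $P\vdash\Gamma$ of the branch the closed design $P[\theta]$. Associate with a negative sequent $N\vdash\Gamma,g$ the closed design $\mathcal M(g)[N[\theta]/x_0]$.

**Lemma 3.7.** *The design associated with the root sequent diverges.*

*Proof.* Let $R$ and $R'$ be associated with consecutive sequents.

- For $(\wedge)$, $R'$ is a conjunct of $R$.
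- For $(\bar\alpha,\bar a)$, we have $R=\mathcal M(z)|\bar a\langle\vec M[\theta]\rangle$. The next goal $g$ is an $(a,k)$-child of $z$, so $R'=\mathcal M(g)[M_k[\theta]/x_0]$ is a conjunct of the reduct of $R$.
- For $(\beta)$, we have $R=(\sum a(\vec y).P_a)[\theta]\,|\,\bar b\langle\mathcal M(y_1),\dots,\mathcal M(y_m)\rangle\rightharpoonup P_b[\theta]=R'$.

An infinite branch therefore gives an infinite reduction sequence. For a finite branch, it suffices that the last design diverges.

In case (i) it is $\Omega$. In case (ii) the $c$-component of $\mathcal M(z)$ is $\Omega$; when $z$ is declared with a literal, this holds because $v$ is constantly $\top^-$. In case (iii), the choice of $c$ gives a reduction to $\Omega$ in one step, or in two if $N$ is a fax. ∎

Lemmas 3.6 and 3.7 show that $D\not\models\Lambda$. Together with Theorem 3.4, this proves Theorem 3.5. ∎

**Corollary 3.8 (Size of countermodels).** *For an underivable sequent as in Theorem 3.5, the countermodels can be chosen:*

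1. *with countably many occurrences of positive actions $\bar a$;*
2. *with finitely many such occurrences, if $\Lambda$ contains no fixed points;*
3. *deterministic, if $D$ is linear.*

*Proof.* (1) A branch has countably many items.

(2) The formulas are finite trees. We show by induction on the height of a node that the items at this node give only finitely many different designs, all finite. This is clear for literals. At a connective there are finitely many names and, by induction, finitely many possible arguments or conjuncts. Since repeated conjuncts are identified, the claim follows.

(3) In a linear design, a head variable is not free in the arguments. So each declaration has at most one child. ∎

Part (2) strengthens [BT10a] already in its own fragment, where finite countermodels were obtained only for linear proofs.

**Remark 3.9.** (a) Tameness cannot be omitted for this calculus. Let $N=\sum_{a\in A}a(\vec y).\,w|\bar *$. For $K\in\mathbf 1^\perp$, the design $N[K/w]$ normalizes to $\maltese^-$. Hence $N\models w:\mathbf 1,X$, although no rule applies.

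(b) Theorem 3.5 also holds when behaviours are formed from linear deterministic designs only, for $D$ in that class. Taking subdesigns, substituting closed designs, inserting faxes and normalizing all preserve the class. The countermodels belong to it by Corollary 3.8(3). So the proofs above apply unchanged.

### 3.4. Regular proofs

Consider finite terms generated by
$$P::=\Omega\ \big|\ U_i(\vec w)\ \big|\ z|\bar a\langle\vec N\rangle,\qquad N::=\eta(x)\ \big|\ b_1(\vec y_1).P_1+\dots+b_r(\vec y_r).P_r .$$
A proof is *regular* if it is given by such a term and finitely many equations $U_i(\vec x_i)=P_i$, where each $P_i$ begins with a head variable and has its free variables among $\vec x_i$. It is *finite* if no $U_i$ is used. Thus a fax counts as one symbol, like the axiom it represents. A model is *regular* if it is given by finitely many equations of the same kind, with finite conjunctions and $\maltese^-$ also allowed.

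**Corollary 3.10.** *Let $D\vdash\Lambda$ be a sequent with $D$ a regular proof and $\Lambda$ a context of finite universal formulas. If literals occur, assume the signature is infinite. Then $D\models\Lambda$ is decidable, uniformly in $D$ and $\Lambda$. When it fails, there are regular countermodels.*

*Proof.* Regular proofs over an infinite signature are tame, so Theorem 3.5 applies.

In each sequent of the search tree, discard the declarations of variables not free in the current term. They have no further children. Up to renaming, the terms that occur form a finite set. They are subterms of the presentation with variables substituted for variables, faxes, and components of faxes for names occurring in $\Lambda$. There are finitely many nodes, and renamings have finite domains. Up to renaming of variables and eigenvariables, there are thus finitely many sequents.

We can therefore compute a finite graph which unfolds to the search tree. Label each edge with the items that persist, the children created, and the paths leading to these children. The existence of a finite open branch is a reachability question.

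The infinite branches with a progressing thread are recognized by a nondeterministic Büchi automaton reading edges. It tracks one item, which at each edge it keeps or replaces by a newly created child. At some point it guesses a $\nu$-binder $B$. From then on it allows only paths strictly below $B$, and a transition is accepting when its path contains a return to $B$.

By Büchi's theorem [Büc62], $\omega$-regular languages are effectively closed under Boolean operations, have decidable emptiness, and contain an ultimately periodic word when nonempty. So the existence of an open branch is decidable. If there is one, there is a finite or ultimately periodic one.

A finite branch gives finite models. On an infinite branch $v$ is constant. Hence $\mathcal M(o)$ is determined by the node of $o$, its position in the sequent where it appears, and the subsequent sequence of edges. An ultimately periodic branch has finitely many suffixes. So the equations defining the $\mathcal M(o)$ reduce to a finite system with finite conjunctions. ∎

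For example, let $\mathsf N$ and $\mathsf N'$ be finite formulas over an infinite signature, with no $\forall$ in $\mathsf N$ and no $\exists$ in $\mathsf N'$. It is decidable whether $\|\mathsf N\|_v\subseteq\|\mathsf N'\|_v$ for all $v$, since by Lemma 1.2 this is equivalent to $\eta(x)\models x:\mathsf N^\perp,\mathsf N'$.

### 3.5. Incompleteness

We finally allow an existential quantifier. Assume that the signature contains $*$, $\uparrow$, $\wp$ and infinitely many binary names. Write $X\to X$ for the negative formula $\wp(X^\perp,{\downarrow}X)$, and put
$$\mathsf E=\exists X.\ X\otimes(X\to X).$$
By Lemma 2.1, $L\in\mathbf X\to\mathbf X$ iff $L|\bar\wp\langle K,C\rangle$ converges for all $K\in\mathbf X$ and $C\in({\downarrow}\mathbf X)^\perp$. The condition on $C$ says that $C|{\downarrow}\langle K'\rangle$ converges for all $K'\in\mathbf X$.

**Theorem 3.11 (Incompleteness).** *The set of finite proofs belonging to $\|\mathsf E\|$ is $\Pi^0_1$-hard. Hence no calculus with recursively enumerable derivability is sound and complete for the sequents $P\vdash x_0:\mathsf E$ with $P$ a finite proof.*

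*Proof.* Non-halting of deterministic two-counter machines started with empty counters is $\Pi^0_1$-complete [Min67]. Given a machine, identify its states with binary names, and let $h$ be its halting state.

Write $[a;\vec N]$ for ${\uparrow}(r).\,r|\bar a\langle\vec N\rangle$, with $r$ fresh. Then $[a;\vec N]\,|{\downarrow}\langle\sum b(\vec u).R_b\rangle$ reduces in two steps to $R_a[\vec N/\vec u]$. Encode numbers and configurations by
$$0^\star=[*;\,],\qquad(n+1)^\star=[{\uparrow};n^\star],\qquad(q,m,n)^\star=[q;m^\star,n^\star].$$
Define
$$L=\wp(x,k).\ x|{\downarrow}\Big\langle\sum_{q\ne h}q(u,w).R_q\Big\rangle,$$
where $q$ ranges over the states. If $q$ increments the first counter and goes to $q'$, let
$$R_q=k|{\downarrow}\langle[q';[{\uparrow};u],w]\rangle .$$
If $q$ goes to $q'$ when the first counter is zero, and otherwise decrements it and goes to $q''$, let
$$R_q=u|{\downarrow}\big\langle *.\,k|{\downarrow}\langle[q';u,w]\rangle+{\uparrow}(u').\,k|{\downarrow}\langle[q'';u',w]\rangle\big\rangle .$$
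The second counter is treated symmetrically. For closed $C$, the design $L|\bar\wp\langle c^\star,C\rangle$ reduces deterministically to $C|{\downarrow}\langle c'^\star\rangle$ if the configuration $c$ has successor $c'$, and to $\Omega$ if $c$ is halting.

Let $c_0,c_1,\dots$ be the run, and put $P=(x_0|\bar\wp\langle c_0^\star,L\rangle)^\eta$. This is a finite proof, computable from the machine. We show that $P\in\|\mathsf E\|$ iff the run is infinite. By Lemma 1.2, we may ignore the superscript $\eta$.

Suppose the run is infinite. Let $\mathbf S=\{c_n^\star:n\ge0\}$ and $\mathbf X=\mathbf S^{\perp\perp}$. For $C\in({\downarrow}\mathbf X)^\perp$, the design $L|\bar\wp\langle x_0,C\rangle$ converges against each $c_n^\star$, because $c_{n+1}^\star\in\mathbf X$. So it belongs to $\mathbf S^\perp=\mathbf X^\perp$. It follows that $L\in\mathbf X\to\mathbf X$, and
$$P\in\mathbf X\otimes(\mathbf X\to\mathbf X)\subseteq\|\mathsf E\| .$$

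Suppose instead that $c_n$ is halting. Define
$$I_0(x)=\maltese,\qquad I_{j+1}(x)=f|\bar\wp\langle x,{\uparrow}(y).I_j(y)\rangle,\qquad T=\wp(x,f).I_{n+1}(x).$$
Let $\mathbf X$ be any negative behaviour and $F\in\mathbf X\to\mathbf X$. By induction on $j$, the design $I_j(x)[K/x,F/f]$ converges for all $K\in\mathbf X$. Indeed, the hypothesis for $j$ says that ${\uparrow}(y).I_j(y)[F/f]\in({\downarrow}\mathbf X)^\perp$, which gives the claim for $j+1$.

Thus $T\in(\mathbf X\otimes(\mathbf X\to\mathbf X))^\perp$ for every $\mathbf X$, so $T\in\|\mathsf E\|^\perp$. On the other hand,
$$T|\bar\wp\langle c_0^\star,L\rangle\rightharpoonup^* I_1(x)[c_n^\star/x,L/f]\rightharpoonup^*\Omega .$$
Hence $P\notin\|\mathsf E\|$. ∎

Apply the construction to a machine that searches for a contradiction in a recursively axiomatized theory. The result is a finite proof attempt that withstands every member of $\|\mathsf E\|^\perp$ exactly when the theory is consistent.

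## 4. Conclusion and related work

The dichotomy between proofs and models extends from finite combinations of constants to universal second-order formulas with least and greatest fixed points. On finite proofs and finite formulas, validity is decidable throughout this class. A single existential quantifier already makes it non-enumerable.

The closest work on fixed points is [BDS15]. Its decision procedure for inclusion of behaviours concerns, in our terms, the case where the design is a fax. Its completeness theorem targets the finitary calculus $\mu$MALL with explicit induction rules. Ours removes the restriction to essentially finite designs, both with and without contraction, but targets non-wellfounded derivations. We do not claim that these can be converted to finitary ones. Pavaux [Pav17] proves internal completeness for inductive data types. The interactive completeness theorems of [BT10b] and [Bas14] allow infinite formulas, but test for absence of errors and impose no progress condition.

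The thread condition comes from the modal $\mu$-calculus [NW96] and was developed for linear logic in [BDS16]. Analogues of our soundness theorem are known for other semantics, including totality spaces [EJS25] and the reducibility candidates that Curzi and Leigh use for cut elimination [CL26]. In Clairambault's games [Cla13], parity winning conditions are part of the model. Theorem 3.5 shows that, for cut-free designs, termination against untyped opponents by itself forces the thread condition.

Restricting the sign of quantifiers is also a familiar idea. It occurs in Girard's completeness theorem for linear ludics [Gir01], which imposes a uniformity condition on designs. It also occurs in the completeness theorems for positive types of System F due to Labib-Sami and to Farkh and Nour; see [FN98, Pis18]. Those theorems do not treat fixed points.

Two questions remain. One is to find rules for atomic goals that make tameness unnecessary. The other is to determine the exact complexity of membership when existential quantifiers are unrestricted.
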